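\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\topic}[1]{\medskip\noindent\emph{#1}.\addcontentsline{toc}{subsubsection}{#1} }

\begin{document}

\title{The gravitomagnetic clock effect of an arbitrary rotating source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Kerr field the periods of two counter-orbiting clocks differ by $4\pi J/Mc^{2}$, whatever the radius of their orbit. We study this effect, without approximations, in every asymptotically flat stationary vacuum field with axial and equatorial symmetry. The generating function of the multipole coefficients is obtained from the clock readings by solving one scalar Riccati equation. Two-sided bounds and the leading correction to the Kerr value follow. We then determine all the fields in which the effect is independent of the radius. They are those in which each current coefficient is $J/M$ times the preceding mass coefficient. They correspond one to one to the pairs formed by a static Weyl field and a value of $J/M$, and their equatorial metric is given explicitly.
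\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

In Newtonian gravity the period of a satellite does not depend on the sense in which it goes around an axisymmetric body. In General Relativity mass currents remove this symmetry. Cohen and Mashhoon \cite{CM} showed that two free clocks on the same equatorial circle of the Kerr field, one co-rotating and one counter-rotating, have different periods. If $t_{\pm}$ are the coordinate periods and $\tau_{\pm}$ the proper ones, then\footnote{Notation: $G=c=1$, the signature is $(+,-,-,-)$, and a bar denotes complex conjugation. A prime is a derivative with respect to the radius in the equatorial plane.}
\begin{equation}
t_{+}-t_{-}=4\pi a,\qquad \tau_{+}^{2}-\tau_{-}^{2}=8\pi aT_{0},
\label{eq:kerrlaw}
\end{equation}
where $a=J/M$ is the angular momentum per unit mass and $T_{0}=(t_{+}+t_{-})/2$ is the Keplerian period. In their survey of gravitomagnetism, Ruggiero and Tartaglia \cite[Sec.~4]{RT} stress that the second formula is exact and that the resulting delay, $\tau_{+}-\tau_{-}\simeq 4\pi a$, involves neither the radius nor the gravitational constant.

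The effect has been extended in several directions. Expressions for the delays in terms of a general stationary axisymmetric metric were studied by Bonnor and Steadman \cite{BS}, Tartaglia \cite{T} and Bini \textit{et al.} \cite{BJM}. Elliptical orbits were treated in the weak field by Mashhoon \textit{et al.} \cite{MIL}, and arbitrary bound Kerr orbits by Hackmann and L\"ammerzahl \cite{HL}. The review by Iorio and Mashhoon \cite{IM} recovers $t_{+}-t_{-}=4\pi a$ in the Kerr--de Sitter field and, to second order in $J$, in the Hartle--Thorne field.

A star, however, has infinitely many independent multipole moments. Ryan \cite{Ryan} showed that they can be extracted from circular orbits one after the other, by matching post-Newtonian expansions. To our knowledge, neither the exact relation between the clock readings and the moments nor the range of validity of (\ref{eq:kerrlaw}) has been determined.

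We settle both questions for vacuum fields with equatorial symmetry. The order-by-order matching is replaced by one exact ordinary differential equation, and the law (\ref{eq:kerrlaw}) is extended to the largest class of such fields in which it can hold. This class is infinite dimensional.

Our tool is the linear problem of the Ernst equation. The fact that its monodromy matrix reproduces the field on the axis is well known \cite{BM,NM}. For cylindrical waves that matrix has been written in terms of path-ordered exponentials of the initial data \cite{NS,KS}. We borrow this idea, with the equatorial plane in the role of the initial surface, and prove the version we need. What makes it useful here is that the coefficients of the linear problem on that plane are exactly the quantities the clocks measure.

In Sections \ref{sec:fields} and \ref{sec:clock} we describe the fields and the clock readings. The inversion formula is proved in Section \ref{sec:inversion}, and the bounds and corrections are derived in Section \ref{sec:bounds}. The fields obeying (\ref{eq:kerrlaw}) are classified in Section \ref{sec:universal}. Section \ref{sec:numbers} gives orders of magnitude and Section \ref{sec:conclusion} the conclusions.

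\section{From the Einstein equations to the equatorial fields}
\label{sec:fields}

Outside a stationary axisymmetric body the metric has the Weyl--Papapetrou form
\begin{equation}
ds^{2}=f(dt-\omega\,d\phi)^{2}-f^{-1}\left[\rho^{2}d\phi^{2}+e^{2\gamma}(d\rho^{2}+dz^{2})\right],\qquad f=e^{2U}.
\label{eq:metric}
\end{equation}
Define the twist potential $b$ and the Ernst potentials by
\begin{equation}
b_{,\rho}=\frac{f^{2}}{\rho}\omega_{,z},\qquad b_{,z}=-\frac{f^{2}}{\rho}\omega_{,\rho},\qquad
\mathcal{E}=f+ib,\qquad \xi=\frac{1-\mathcal{E}}{1+\mathcal{E}}.
\label{eq:twist}
\end{equation}
The vacuum equations reduce to \cite{Ernst}
\begin{equation}
f\Delta\mathcal{E}=(\nabla\mathcal{E})^{2},
\label{eq:ernst}
\end{equation}
where the operators are those of flat three-space with cylindrical coordinates $\rho,z,\phi$. The function $\gamma$ follows by a quadrature, with
\begin{equation}
\gamma_{,\rho}=\frac{\rho}{4f^{2}}\left(|\mathcal{E}_{,\rho}|^{2}-|\mathcal{E}_{,z}|^{2}\right).
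\label{eq:gamma}
\end{equation}

Put $r^{2}=\rho^{2}+z^{2}$. By an \emph{exterior field} we mean a smooth solution, defined for large $r$, such that:
\begin{itemize}
\item it is asymptotically flat, $\xi=O(r^{-1})$ and $\nabla\xi=O(r^{-2})$, with mass $M>0$;
\item the axis is regular, with $\omega=\gamma=0$ on it;
\item it has equatorial symmetry, $\mathcal{E}(\rho,-z)=\overline{\mathcal{E}(\rho,z)}$.
\end{itemize}
Two fields that agree near infinity are identified.

\topic{Multipole coefficients}
In the inverted coordinates $\tilde{\mathbf{x}}=\mathbf{x}/r^{2}$ the function $\psi=r\xi$ satisfies \cite{FHP}
\begin{equation}
(\tilde r^{2}|\psi|^{2}-1)\tilde\Delta\psi=2\bar\psi\left[\psi^{2}+2\psi\,\tilde{\mathbf{x}}\cdot\tilde\nabla\psi+\tilde r^{2}(\tilde\nabla\psi)^{2}\right].
\label{eq:inverted}
\end{equation}
By the fall-off conditions, $\psi$ and $\tilde\Delta\psi$ are bounded near $\tilde{\mathbf{x}}=0$. The singularity there is therefore removable, and elliptic regularity makes $\psi$ real analytic. On the upper part of the axis we thus have a convergent series
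\begin{equation}
\xi(0,z)=\sum_{n\geq0}\frac{i^{n}\mu_{n}}{z^{n+1}}.
\label{eq:axis}
\end{equation}
The $\mu_{n}$ are real because of the equatorial symmetry. We call the even ones mass coefficients and the odd ones current coefficients.

The Geroch--Hansen moments $M_{n}+iS_{n}$ are equal to $i^{n}\mu_{n}$ plus a polynomial in the lower coefficients, which vanishes for $n\leq3$ \cite{FHP}. Hence the two sets determine each other, and
\[
\mu_{0}=M,\qquad \mu_{1}=J,\qquad \mu_{2}=-M_{2},\qquad \mu_{3}=-S_{3}.
\]
For the Kerr field $\mu_{n}=Ma^{n}$. We shall use the generating functions
\begin{equation}
\chi_{\pm}(s)=\sum_{n\geq0}\frac{(\pm1)^{n}\mu_{n}}{s^{n+1}}.
\label{eq:chi}
\end{equation}

\topic{Equatorial fields}
On the plane $z=0$ one has $b=0$ and $f_{,z}=0$. There we define
\begin{equation}
g=\rho^{2}U',\qquad \alpha=\frac{f^{2}\omega'}{f'}=-\frac{\rho\,b_{,z}}{f'}.
\label{eq:galpha}
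\end{equation}
The function $g$ describes the gravitoelectric field, and $\alpha/\rho$ is the ratio of the gravitomagnetic field to it. In terms of $\psi$,
\begin{equation}
g=\frac{(\tilde\rho\psi)_{,\tilde\rho}}{1-\tilde\rho^{2}\psi^{2}},\qquad
\alpha=\frac{\mathrm{Im}\,\psi_{,\tilde z}}{(\tilde\rho\psi)_{,\tilde\rho}}.
\label{eq:gpsi}
\end{equation}
Both are analytic and even in $\tilde\rho=1/\rho$, so that for large $\rho$
\begin{equation}
g=M+\sum_{k\geq1}\frac{g_{k}}{\rho^{2k}},\qquad
\alpha=a+\sum_{k\geq1}\frac{\alpha_{k}}{\rho^{2k}},\qquad a=\frac{J}{M}.
\label{eq:series}
\end{equation}

Conversely, \emph{any two convergent real series (\ref{eq:series}) with $M>0$ belong to exactly one exterior field.} Indeed, put $U=-\int_{\rho}^{\infty}g\rho^{-2}d\rho$. Then
\[
\psi=-\rho\tanh U,\qquad \psi_{,\tilde z}=i\alpha\,(\tilde\rho\psi)_{,\tilde\rho}
\]
are analytic functions of $\tilde x^{2}+\tilde y^{2}$, and serve as Cauchy data for (\ref{eq:inverted}) on $\tilde z=0$. The Cauchy--Kovalevskaya theorem gives a unique analytic solution near the origin. By uniqueness it has the axial and equatorial symmetries. Finally, $d\omega$ and $d\gamma$ are $O(r^{-2})$ and vanish along the axis. So $\omega$ and $\gamma$ can be chosen to vanish on both halves of the axis, and they then tend to zero at infinity.

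\section{Clock effect in an arbitrary field}
\label{sec:clock}

\topic{The effect}
A clock on the equatorial circle of radius $\rho$, which covers an angle $\Phi$ in a time $t$, records a proper time $\tau$ given by
\begin{equation}
\tau^{2}=f(t-\omega\Phi)^{2}-\rho^{2}\Phi^{2}/f.
\label{eq:tau}
\end{equation}
The orbit is geodesic when the right-hand side is stationary in $\rho$ at fixed $t$ and $\Phi$:
\begin{equation}
f't^{2}-2(f\omega)'t\Phi+(f\omega^{2}-\rho^{2}/f)'\Phi^{2}=0.
\label{eq:orbit}
\end{equation}
For large $\rho$ there are two timelike solutions, $t/\Phi=\pm t_{\pm}/2\pi$. The sum of the roots gives the standard expression
\begin{equation}
\kappa\equiv\frac{t_{+}-t_{-}}{4\pi}=\frac{(f\omega)'}{f'}=\omega+\frac{\alpha}{f}.
\label{eq:kappa}
\end{equation}
From (\ref{eq:tau}) we have $\tau_{+}^{2}-\tau_{-}^{2}=4\pi(t_{+}+t_{-})(f\kappa-f\omega)$, that is
\begin{equation}
\tau_{+}^{2}-\tau_{-}^{2}=8\pi\alpha(\rho)\,T_{0},\qquad T_{0}=\frac{t_{+}+t_{-}}{2}.
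\label{eq:law}
\end{equation}
So the second law in (\ref{eq:kerrlaw}) holds in every field, once $a$ is replaced by $\alpha(\rho)$.

Differentiating $\alpha=f\kappa-f\omega$, and then integrating from infinity, we find
\begin{equation}
\alpha'=f\kappa',\qquad \alpha(\rho)=f(\rho)\kappa(\rho)+\int_{\rho}^{\infty}\kappa f'\,d\rho.
\label{eq:alphakappa}
\end{equation}
Both $\alpha$ and $\kappa$ tend to $a$ at infinity, and one is constant if and only if the other is.\footnote{The plain difference $\tau_{+}-\tau_{-}=4\pi a\,[1+3M/2\rho+\dots]$ is never exactly constant when $a\neq0$. The exact statements concern $\kappa$ and $\alpha$.}

\topic{No distances are needed}
Differentiate (\ref{eq:tau}) along either family of orbits. By (\ref{eq:orbit}) the explicit dependence on $\rho$ drops out, and $E_{\pm}\equiv d\tau_{\pm}/dt_{\pm}$ satisfies $E_{\pm}\tau_{\pm}=f(t_{\pm}\mp2\pi\omega)$. It follows that
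\begin{equation}
f=\frac{E_{+}\tau_{+}+E_{-}\tau_{-}}{t_{+}+t_{-}},\qquad 2\pi\rho=\tau_{\pm}\sqrt{E_{\pm}^{2}-f}.
\label{eq:readings}
\end{equation}
The four periods, known along the family of orbits, therefore give both $g(\rho)$ and $\alpha(\rho)$.

\section{From the clocks to the multipoles}
\label{sec:inversion}

Choose $R$ so that the field is a regular vacuum with $f>0$ for $r>R$, the series (\ref{eq:axis}) converges for $|z|>R$, and $g>0$ for $\rho>R$. For $s>R$ we describe the radii $\rho\geq s$ by
\begin{equation}
x=\sqrt{1-s^{2}/\rho^{2}}\in[0,1],
\label{eq:x}
\end{equation}
and regard $g$ and $\alpha$ as functions of $x$. We call $s$ \emph{admissible} if
\begin{equation}
|\alpha|<s\ \text{ for }\rho\geq s,\qquad \frac{1}{s^{2}}\int_{0}^{1}g\,(s+|\alpha|)\,dx<\frac{\pi}{4}.
\label{eq:admissible}
\end{equation}
Every sufficiently large $s$ is admissible. This is not a weak field condition: in the Schwarzschild field the integral expression equals $\arctan(M/s)$, and all $s>M$ satisfy it.

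\topic{The inversion formula}
\textbf{Theorem 1.} \emph{In any exterior field, and for any admissible $s$, let $y_{\pm}(x)$ solve}
\begin{equation}
\frac{dy_{\pm}}{dx}=\frac{g}{s^{2}}\left[(s\pm\alpha)+(s\mp\alpha)\,y_{\pm}^{2}\right],\qquad y_{\pm}(0)=0.
\label{eq:riccati}
\end{equation}
\emph{Then $0<y_{\pm}<1$ for $0<x\leq1$, and}
\begin{equation}
y_{\pm}(1)=\chi_{\pm}(s)=\sum_{n\geq0}\frac{(\pm1)^{n}\mu_{n}}{s^{n+1}}.
\label{eq:inversion}
\end{equation}

The bounds follow from (\ref{eq:admissible}), since the derivative of $\arctan y_{\pm}$ is positive and at most $g(s+|\alpha|)/s^{2}$. The proof of (\ref{eq:inversion}) takes the next three subsections.

\subsection{The linear problem}

On the half plane $\rho\geq0$ let $*d\rho=dz$ and $*dz=-d\rho$. Put $p=df/2f$ and $q=db/2f$. These definitions and the Ernst equation give
\begin{equation}
dp=0,\quad dq=2q\wedge p,\quad d(\rho\,{*p})=-2\rho\,q\wedge{*q},\quad d(\rho\,{*q})=2\rho\,q\wedge{*p}.
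\label{eq:forms}
\end{equation}
Let $K$ be a complex parameter with $|K|>R$ and $\mathrm{Im}\,K\geq0$, and let
\[
\zeta=z+i\rho,\qquad w^{2}=(K-z)^{2}+\rho^{2}=(K-\zeta)(K-\bar\zeta).
\]
In the half plane $w$ vanishes only at the point $\zeta=K$. For any one-form $\eta$ define
\[
\hat\eta=\frac{(K-z)\,\eta+\rho\,{*\eta}}{w}.
\]
Direct differentiation shows that $d[(K-z)/w]=\rho\,{*d(1/w)}$. Since ${*\eta_{1}}\wedge\eta_{2}=-\eta_{1}\wedge{*\eta_{2}}$, it follows that
\[
d\hat\eta=\frac{(K-z)\,d\eta+d(\rho\,{*\eta})}{w}.
\]
Moreover $\hat p\wedge\hat q=p\wedge q$. Equations (\ref{eq:forms}) then give
\[
d\hat p=-2q\wedge\hat q,\qquad d\hat q=2q\wedge\hat p,\qquad dq=-2\hat p\wedge\hat q.
\]
These are the integrability conditions $d\mathcal{L}=\mathcal{L}\wedge\mathcal{L}$ of the system
\begin{equation}
d\Psi=\mathcal{L}\Psi,\qquad
\mathcal{L}=\begin{pmatrix} iq & \hat p+i\hat q\\ \hat p-i\hat q & -iq\end{pmatrix}.
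\label{eq:lax}
\end{equation}
We call the solution operator of (\ref{eq:lax}) along a path the transport along that path. It is unchanged by deformations of the path that avoid $\zeta=K$. Changing the sign of $w$ replaces $\mathcal{L}$ by $\sigma_{3}\mathcal{L}\sigma_{3}$, with $\sigma_{3}=\mathrm{diag}(1,-1)$.

Both $|K-z|$ and $\rho$ are at most $|K-\bar\zeta|$, and $p,q=O(r^{-2})$. Therefore
\begin{equation}
\|\mathcal{L}\|\leq\frac{C}{r^{2}}\left(\frac{r+|K|}{|\zeta-K|}\right)^{1/2},
\label{eq:bound}
\end{equation}
where $C$ is uniform on each region $r\geq R'>R$.

\subsection{The monodromy matrix}

Let $Z(K)$ be the transport from the point $\zeta=K$ to infinity along the ray $\zeta=\lambda K$, $\lambda\geq1$. We use the branch
\[
w=-|K|\left[(\lambda-1)(\lambda-e^{2i\arg K})\right]^{1/2},
\]
for which $w/r\to-1$ at infinity. By (\ref{eq:bound}) the coefficients along the ray are dominated by a multiple of $\lambda^{-2}[(\lambda+1)/(\lambda-1)]^{1/2}$, which is integrable. Hence $Z(K)$ exists, has unit determinant, and is continuous in $K$ up to the real axis.

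We claim that
\begin{equation}
\mathcal{M}(K)=Z\sigma_{3}Z^{-1}
\label{eq:monodromy}
\end{equation}
is holomorphic for $\mathrm{Im}\,K>0$, $|K|>R$.

Fix $K_{0}$ in this domain and draw a small circle around $\zeta=K_{0}$. Let $X$ be the point where the ray of $K_{0}$ crosses the circle. For $K$ near $K_{0}$ consider three transports, all with the branch of $w$ fixed as above at $X$:
\begin{itemize}
\item $Z_{X}$, from $X$ to infinity along the ray of $K_{0}$;
\item $H$, from $X$ once around the circle;
\item $N$, along the segment from $\zeta=K$ to $X$.
\end{itemize}
The first two paths are fixed and avoid the branch point, so $Z_{X}$ and $H$ are holomorphic in $K$.

By (\ref{eq:bound}), the transport along an arc of radius $\epsilon$ about $\zeta=K$ is $I+O(\epsilon^{1/2})$. Along an arc of large radius $r$ it is $I+O(1/r)$. We may thus deform the ray of $K$ into the segment followed by the fixed ray, which gives $Z=Z_{X}N$. We may also shrink the circle onto the segment, which is then run inwards with $w$ and outwards with $-w$. This gives $H=\sigma_{3}N\sigma_{3}N^{-1}$. Therefore
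\[
\mathcal{M}=Z_{X}N\sigma_{3}N^{-1}Z_{X}^{-1}=Z_{X}\sigma_{3}HZ_{X}^{-1},
\]
and the claim is proved.

\subsection{On the axis and on the equator}

For real $K>R$ the ray lies on the axis, where $w=K-z$, $\hat p=p$ and $\hat q=q$. Since $d\mathcal{E}=2f(p+iq)$, one checks by substitution that the solution of (\ref{eq:lax}) tending to $I$ at infinity is
\[
\Psi=\frac{1}{2\sqrt f}\begin{pmatrix}1+\mathcal{E} & \mathcal{E}-1\\ \bar{\mathcal{E}}-1 & 1+\bar{\mathcal{E}}\end{pmatrix}.
\]
Its value at $z=K$ is $Z^{-1}$.

Let $\xi(K)$ denote the series (\ref{eq:axis}), and $\xi^{*}(K)$ the series with conjugate coefficients. The rows of $Z^{-1}$ are proportional to $(1,-\xi)$ and $(-\xi^{*},1)$. As $Z^{-1}\mathcal{M}=\sigma_{3}Z^{-1}$, we obtain
\begin{equation}
(1,-\xi)\,\mathcal{M}=(1,-\xi),\qquad(-\xi^{*},1)\,\mathcal{M}=-(-\xi^{*},1).
\label{eq:eigen}
\end{equation}
All the terms are holomorphic for $\mathrm{Im}\,K>0$, $|K|>R$, and continuous up to the half line $K>R$. By Schwarz reflection and the identity theorem, (\ref{eq:eigen}) holds in the whole domain. Multiplying on the right by $Z$ we get
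\begin{equation}
Z_{12}=\xi(K)\,Z_{22},\qquad Z_{21}=\xi^{*}(K)\,Z_{11}.
\label{eq:ratios}
\end{equation}

Now take $K=is$. The ray is the part $\rho\geq s$ of the equatorial plane, and $w=-\sqrt{\rho^{2}-s^{2}}$. By (\ref{eq:galpha}), the components of the one-forms along it are
\[
q(\partial_{\rho})=0,\qquad\hat p(\partial_{\rho})=\frac{isU'}{w},\qquad\hat q(\partial_{\rho})=\frac{\alpha U'}{w}.
\]
Since $U'd\rho/\sqrt{\rho^{2}-s^{2}}=g\,dx/s^{2}$, the linear problem becomes
\begin{equation}
\frac{d\Psi}{dx}=-\frac{ig}{s^{2}}\begin{pmatrix}0 & s+\alpha\\ s-\alpha & 0\end{pmatrix}\Psi,\qquad\Psi(0)=I,\quad\Psi(1)=Z.
\label{eq:equator}
\end{equation}
The ratios $i\Psi_{12}/\Psi_{22}$ and $i\Psi_{21}/\Psi_{11}$ satisfy (\ref{eq:riccati}) with the upper and the lower sign respectively. They stay bounded and $\det\Psi=1$, so their denominators never vanish. By (\ref{eq:ratios}),
\[
y_{+}(1)=i\xi(is)=\chi_{+}(s),\qquad y_{-}(1)=i\xi^{*}(is)=\chi_{-}(s).
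\]
This proves Theorem 1. $\square$

\topic{The first coefficients}
In (\ref{eq:series}) one has $\rho^{-2}=(1-x^{2})/s^{2}$. Iterating (\ref{eq:riccati}) in powers of $1/s$ thus gives each $\mu_{n}$ by integrating polynomials. One finds $\mu_{0}=M$, $\mu_{1}=Ma$ and
\[
\mu_{2}=\tfrac23g_{1}+\tfrac13M^{3},\qquad\mu_{3}=a\mu_{2}+\tfrac23M\alpha_{1}.
\]

\section{Bounds and corrections}
\label{sec:bounds}

\topic{What the effect measures}
Formula (\ref{eq:kerrlaw}) equates the delay to the ratio of the first current coefficient to the first mass coefficient. In general it is related to the ratio of the two complete series,
\begin{equation}
A(s)=\frac{\sum_{k\geq0}\mu_{2k+1}s^{-2k}}{\sum_{k\geq0}\mu_{2k}s^{-2k}}=s\,\frac{\chi_{+}-\chi_{-}}{\chi_{+}+\chi_{-}}.
\label{eq:A}
\end{equation}
We also introduce the differences
\begin{equation}
d_{k}=\mu_{2k+1}-a\mu_{2k},\qquad d_{0}=0.
\label{eq:dk}
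\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{In any exterior field:}

\noindent\emph{(i) For every admissible $s$,}
\begin{equation}
\inf_{\rho\geq s}\kappa\ \leq\ \inf_{\rho\geq s}\alpha\ \leq\ A(s)\ \leq\ \sup_{\rho\geq s}\alpha\ \leq\ \sup_{\rho\geq s}\kappa.
\label{eq:mean}
\end{equation}
\emph{(ii) All the $d_{k}$ vanish if and only if $\alpha\equiv a$. Otherwise, if $d_{k}$ is the first one that does not vanish,}
\begin{equation}
t_{+}-t_{-}=4\pi\left[a+\frac{(2k+1)!!}{(2k)!!}\,\frac{d_{k}}{M\rho^{2k}}+O(\rho^{-2k-1})\right].
\label{eq:deviation}
\end{equation}

\topic{Proof}
For a constant $\beta$ put $\delta=(s-\beta)y_{+}-(s+\beta)y_{-}$. From (\ref{eq:riccati}),
\[
\frac{d\delta}{dx}=\frac{g}{s^{2}}\left[B\,\delta+(\alpha-\beta)\,D\right],
\]
where
\[
B=(s-\beta)y_{+}+(s+\beta)y_{-},\qquad D=2s-(s-\beta)y_{+}^{2}-(s+\beta)y_{-}^{2}.
\]
Integrating and using Theorem 1, we obtain the exact identity
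\begin{equation}
s(\chi_{+}-\chi_{-})-\beta(\chi_{+}+\chi_{-})=\int_{0}^{1}(\alpha-\beta)\,\frac{gD}{s^{2}}\exp\left(\int_{x}^{1}\frac{gB}{s^{2}}\,dx_{1}\right)dx.
\label{eq:identity}
\end{equation}

(i) Take $\beta=A(s)$, so that the left-hand side vanishes. Since $\chi_{\pm}>0$ we have $|\beta|<s$, and since $0\leq y_{\pm}<1$ we have $D>0$. Hence $A(s)$ is an average of $\alpha$ over $\rho\geq s$ with a positive weight. By (\ref{eq:alphakappa}), $\alpha(\rho)$ is in turn an average of $\kappa$ over $[\rho,\infty)$, because $f'>0$ and $f(\rho)+\int_{\rho}^{\infty}f'd\rho=1$.

(ii) Take $\beta=a$. The left-hand side of (\ref{eq:identity}) is now $2\sum_{j}d_{j}s^{-2j-1}$, and it vanishes if $\alpha\equiv a$. Otherwise let $\alpha_{k}$ be the first nonzero coefficient of $\alpha-a$ in (\ref{eq:series}). As $s\to\infty$, uniformly in $x$,
\[
y_{\pm}=O(s^{-1}),\qquad B=O(1),\qquad D=2s+O(s^{-1}).
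\]
The right-hand side is therefore
\[
\frac{2M\alpha_{k}}{s^{2k+1}}\left[\int_{0}^{1}(1-x^{2})^{k}dx+O(s^{-2})\right],
\]
and the integral equals $(2k)!!/(2k+1)!!$. So $d_{j}=0$ for $j<k$, and
\[
d_{k}=\frac{(2k)!!}{(2k+1)!!}M\alpha_{k}\neq0.
\]
Finally $\kappa'=\alpha'/f$ and $f=1+O(1/\rho)$ give (\ref{eq:deviation}). $\square$

\medskip
The coefficient in (\ref{eq:deviation}) is exact in the strength of the field. The bound (\ref{eq:mean}) constrains all the coefficients at once: if $|t_{+}-t_{-}-4\pi a|\leq4\pi\epsilon$ for $\rho\geq s$, then
\[
\Bigl|\sum_{k}d_{k}s^{-2k}\Bigr|\leq\epsilon\sum_{k}\mu_{2k}s^{-2k}.
\]

\section{Fields with a radius-independent effect}
\label{sec:universal}

\subsection{Classification}

\textbf{Theorem 3.} \emph{For an exterior field, with $a=J/M$, the following are equivalent.}
\begin{itemize}
\item[(a)] \emph{$t_{+}-t_{-}$ is constant on some interval of radii.}
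\item[(b)] \emph{Both laws (\ref{eq:kerrlaw}) hold on all the circular equatorial orbits with $\rho>R$.}
\item[(c)] \emph{$\mu_{2k+1}=a\mu_{2k}$ for all $k$; that is, $(z-ia)\,\xi(0,z)$ is real.}
\item[(d)] \emph{There is a static exterior field, whose functions $U$ and $\gamma$ take the equatorial values $V(\varrho)$ and $\Gamma(\varrho)$ at radius $\varrho$, such that on $z=0$ and for large $\rho$}
\begin{equation}
\begin{split}
ds^{2}={}&e^{2V}(dt-a\,d\phi)^{2}+2a\,(dt-a\,d\phi)\,d\phi\\
&-e^{-2V}\left(\varrho^{2}d\phi^{2}+e^{2\Gamma}d\rho^{2}\right),\qquad\varrho=\sqrt{\rho^{2}-a^{2}}.
\end{split}
\label{eq:spinup}
\end{equation}
\end{itemize}
\emph{Every real $a$ and every static exterior field occur in (d), for exactly one rotating field.}

\emph{Equivalently, one may prescribe $a$ and any real $\mu_{0}>0,\mu_{2},\mu_{4},\dots$ for which $h(s^{2})=\sum_{k}\mu_{2k}s^{-2k-2}$ converges at large $s$. There is exactly one field satisfying (a)--(d) with these data, and for it}
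\begin{equation}
V(\varrho)=-\frac{2}{\pi}\int_{\varrho}^{\infty}\frac{\arctan\left[u\,h(u^{2}+a^{2})\right]}{\sqrt{u^{2}-\varrho^{2}}}\,du,\qquad
\Gamma(\varrho)=-\int_{\varrho}^{\infty}\varrho\,V_{,\varrho}^{2}\,d\varrho.
\label{eq:V}
\end{equation}

\topic{Proof}
The function $\kappa$ is analytic for $\rho>R$ and tends to $a$. So (a) means $\kappa\equiv a$, which by (\ref{eq:alphakappa}) is the same as $\alpha\equiv a$. This is equivalent to (b) by (\ref{eq:kappa}) and (\ref{eq:law}), and to (c) by Theorem 2(ii).

Suppose that $\alpha\equiv a$. Then (\ref{eq:kappa}) gives $f\omega=a(f-1)$. Define $V(\varrho)=U(\rho)$ and $\Gamma(\varrho)=\gamma(\rho)$, with $\varrho^{2}=\rho^{2}-a^{2}$. Substitution in (\ref{eq:metric}) gives (\ref{eq:spinup}).

Now $U$ is a convergent odd series in $1/\rho$ exactly when $V$ is a convergent odd series in $1/\varrho$. By Section \ref{sec:fields}, $V$ is then the equatorial potential of a unique exterior field with $\alpha=0$, which is static. Equation (\ref{eq:gamma}) reads $\gamma'=(\rho^{2}-a^{2})U'^{2}/\rho$, that is $\Gamma_{,\varrho}=\varrho V_{,\varrho}^{2}$, and this is the equation for $\gamma$ in the static field. So (d) holds. Conversely, (\ref{eq:spinup}) gives $f\omega=a(f-1)$ and hence $\kappa\equiv a$.

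Given $a$ and a static field, the data $U(\rho)=V(\sqrt{\rho^{2}-a^{2}})$ and $\alpha\equiv a$ have the form (\ref{eq:series}). They therefore belong to exactly one exterior field.

It remains to relate $V$ to the mass coefficients. When $\alpha\equiv a$, equation (\ref{eq:riccati}) is solved by $y_{\pm}=(s\pm a)Y$, where
\[
\frac{dY}{dx}=\frac{g}{s^{2}}(1+u^{2}Y^{2}),\qquad u=\sqrt{s^{2}-a^{2}}.
\]
By Theorem 1, $Y(1)=(\chi_{+}+\chi_{-})/2s=h(s^{2})$. We integrate, using $\rho^{2}-s^{2}=\varrho^{2}-u^{2}$, and find
\begin{equation}
\arctan\left[u\,h(u^{2}+a^{2})\right]=u\int_{u}^{\infty}\frac{V_{,\varrho}\,d\varrho}{\sqrt{\varrho^{2}-u^{2}}}.
\label{eq:abel}
\end{equation}
Write the left-hand side as $\sum_{k}c_{k}u^{-2k-1}$. Integration term by term shows that (\ref{eq:abel}) is equivalent to
\begin{equation}
V=-\sum_{k\geq0}\frac{(2k-1)!!}{(2k)!!}\,\frac{c_{k}}{\varrho^{2k+1}},
\label{eq:Vseries}
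\end{equation}
which is the expansion of (\ref{eq:V}). Thus $a$ and $h$ determine the field.

If $a$ and $h$ are prescribed, the series (\ref{eq:Vseries}) converges at large $\varrho$ and has $c_{0}=\mu_{0}>0$, so it defines a field as above. By (\ref{eq:abel}) this field has the prescribed mass coefficients. $\square$

\subsection{Consequences}

\topic{The periods}
The second term of (\ref{eq:spinup}) does not depend on the radius, so it drops out of the orbit equation. What remains is the equation of the static field, with $t-a\phi$ in place of $t$. If $t_{\rm st}$ and $\tau_{\rm st}$ are the periods in the static field at radius $\varrho$, then
\begin{equation}
t_{\pm}=t_{\rm st}\pm2\pi a,\qquad\tau_{\pm}^{2}=\tau_{\rm st}^{2}\pm4\pi a\,t_{\rm st}.
\label{eq:periods}
\end{equation}

\topic{The Kerr field}
For $\mu_{2k}=Ma^{2k}$ one has $u\,h(u^{2}+a^{2})=M/u$, and (\ref{eq:V}) gives $V=-\mathrm{arsinh}(M/\varrho)$. This is the Schwarzschild potential: with $\varrho^{2}=r_{B}^{2}-2Mr_{B}$ it reads $e^{2V}=1-2M/r_{B}$. The metric (\ref{eq:spinup}) is then the equatorial Kerr metric, with Boyer--Lindquist radius $r_{B}$, as it must be.

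Thus (d) takes Schwarzschild to Kerr, like the constructions of Newman and Janis \cite{NJ} and of Cl\'ement \cite{Clement}. It gives a vacuum solution for every static exterior field.

The laws (\ref{eq:kerrlaw}) cannot, therefore, identify a source as a Kerr black hole. One more clock relation is enough: \emph{an exterior field is Kerr if and only if (a) holds and, on all sufficiently large orbits,}
\begin{equation}
\frac{\tau_{+}^{2}+\tau_{-}^{2}}{2}=T_{0}^{2}\left[1-3\left(\frac{2\pi M}{T_{0}}\right)^{2/3}\right].
\label{eq:rigid}
\end{equation}
Indeed, by (\ref{eq:periods}) this says that $\tau_{\rm st}$ is the same function of $t_{\rm st}$ as in the Schwarzschild field. By (\ref{eq:readings}) that function determines $V(\varrho)$.

\topic{An arbitrary quadrupole}
Take $\mu_{2k}=MQ^{k}$ with any real $Q$, so that $M_{2}=-MQ$ and
\[
\xi(0,z)=\frac{M(z+ia)}{z^{2}+Q}.
\]
Let $\ell_{1},\ell_{2}$ be the real or complex conjugate numbers with $\ell_{1}+\ell_{2}=M$ and $\ell_{1}\ell_{2}=Q-a^{2}$. The left-hand side of (\ref{eq:abel}) is $\arctan(\ell_{1}/u)+\arctan(\ell_{2}/u)$, and so
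\[
V=-\mathrm{arsinh}(\ell_{1}/\varrho)-\mathrm{arsinh}(\ell_{2}/\varrho).
\]
These axis data belong to the two-soliton family of Manko \textit{et al.} \cite{MMR}, which is used to model neutron stars \cite{PA}. That family thus contains a three-parameter subfamily which obeys (\ref{eq:kerrlaw}) exactly and is Kerr only when $Q=a^{2}$.

\topic{Geroch--Hansen moments}
Since the mass coefficients are free, so are $J$ and any finite number of mass moments, provided $M>0$. The current moments are then fixed. With the relations of \cite{FHP} for $n\leq5$, the first two nontrivial conditions in (c) read
\[
S_{3}=aM_{2},\qquad S_{5}=aM_{4}+\tfrac{4}{21}J\,(MM_{2}+J^{2}).
\]
The rule $S_{2k+1}=aM_{2k}$, which the Kerr moments suggest, is therefore not the correct one beyond the octupole.

\section{Orders of magnitude}
\label{sec:numbers}

For a generic source the first correction is
\begin{equation}
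t_{+}-t_{-}=4\pi\left[a+\frac{3\,(aM_{2}-S_{3})}{2M\rho^{2}}+O(\rho^{-3})\right].
\label{eq:first}
\end{equation}
If the deformation is caused by the rotation, $aM_{2}-S_{3}$ is of third order in $J$. This agrees with the absence of a correction in the second order treatment of \cite{IM}.

For a homogeneous, rigidly rotating spheroid of equatorial radius $R_{e}$ and eccentricity $e$, the weak field moments are \cite{SYY}
\[
M_{2}=-\tfrac15Me^{2}R_{e}^{2},\qquad S_{3}=-\tfrac37Je^{2}R_{e}^{2}.
\]
In terms of the zonal coefficient $J_{2}=e^{2}/5$, the relative correction in (\ref{eq:first}) is $\frac{12}{7}J_{2}(R_{e}/\rho)^{2}$.

Let us take this as a rough model of the Earth, for which $J_{2}\simeq1.1\times10^{-3}$ and $4\pi a\simeq1.4\times10^{-7}$~s. In a low orbit the correction is about two parts in a thousand, or $3\times10^{-10}$~s per revolution. It would matter only to an experiment that measured the main effect to better than one percent, and the main effect is itself still out of reach \cite{IM}.

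\section{Conclusions and outlook}
\label{sec:conclusion}

We have obtained the exact relation between the clock effect and the multipole structure of its source. The periods of counter-orbiting clocks give two functions of the radius, and equation (\ref{eq:riccati}) turns them into all the multipole coefficients. The independence of the effect from the radius is equivalent to the conditions $\mu_{2k+1}=a\mu_{2k}$. These fix the current coefficients and leave the mass coefficients free.

The results concern circular equatorial orbits in vacuum, and the fields of Theorem 3 are constructed outside a sufficiently large sphere. Whether those other than Kerr can be produced by realistic matter is a separate question, which we have not addressed. It would also be of interest to extend the inversion formula to the Einstein--Maxwell equations, as a step towards magnetized stars.

\end{document}
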